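\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Dimension-free stability for the Gr\"unbaum distance]{Linear and dimension-free stability for the extremal Gr\"unbaum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon, Litvak, Meyer and Pajor showed that the Gr\"unbaum distance $d_G(K,L)$ of two convex bodies in $\R^n$ never exceeds $n$. Jim\'enez and Nasz\'odi proved that, for smooth or strictly convex $L$, equality forces $K$ to be a simplex $S_n$. Kobos made this quantitative for smooth $L$, and Brandenberg, Gonz\'alez Merino and Grundbacher found the optimal order when $L$ is the Euclidean ball. We prove that for every smooth or strictly convex $L$ and every convex body $K$ the Banach--Mazur distance to the simplex satisfies
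$$d(K,S_n)\le 1+C\,\bigl(n-d_G(K,L)\bigr).$$
The constant $C$ depends only on one value of the modulus of convexity of $L$ or of its polar, and not on the dimension. For symmetric $L$ the estimate is optimal up to the value of $C$. In fact it is enough that the boundary of $L$, or of its polar, contains no segment of relative length $1/25$. Consequently, the conjecture of Jim\'enez and Nasz\'odi on the equality case holds for an open and dense set of bodies $L$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\ge 2$, and a \emph{convex body} is a compact convex subset of $\R^n$ with interior points. It is \emph{strictly convex} if there are no segments in its boundary, and \emph{smooth} if each boundary point lies on only one supporting hyperplane. For a convex body $L$ with $0\in\inte L$ we write $\|x\|_L=\inf\{t>0: x\in tL\}$ for its gauge and
$$L^\circ=\{f\in\R^n:\langle x,f\rangle\le 1\text{ for all }x\in L\}$$
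for its polar. The symbols $S_n$ and $B_p^n$ stand for an $n$-dimensional simplex and for the unit ball of $\ell_p^n$.

The \emph{Banach--Mazur distance} $d(K,L)$ is the least $r>0$ such that some affine image of $L$ contains $K$ and is contained in a translate of $rK$. If translates of $-rK$ are also allowed, we obtain the \emph{Gr\"unbaum distance} $d_G(K,L)$. The two distances coincide when one of the bodies is centrally symmetric. The \emph{asymmetry constant} $s(K)$ is the least $r>0$ such that a translate of $-rK$ contains $K$. One has $1\le s(K)\le n$, with $s(K)=n$ only for simplices (see \cite{grunbaum}), and $d(K,L)\ge s(K)$ for every symmetric $L$.

Gordon, Litvak, Meyer and Pajor \cite{glmp} proved Gr\"unbaum's conjecture that $d_G(K,L)\le n$ for all convex bodies $K,L\subset\R^n$. Jim\'enez and Nasz\'odi conjectured that equality is possible only if one of the bodies is a simplex. They obtained the following case, which for $L=B_2^n$ goes back to Leichtweiss \cite{leichtweiss} and Palmon \cite{palmon}.

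\begin{thm}[Jim\'enez and Nasz\'odi \cite{jn}]
\label{thm:jn}
If $L$ is smooth or strictly convex and $d_G(K,L)=n$, then $K$ is a simplex.
\end{thm}

Kobos \cite{kobosplane} reached the same conclusion for all symmetric $L$ in the plane. He also proved a stability version of the smooth case of Theorem \ref{thm:jn}. It is expressed through the \emph{modulus of convexity}, which for a convex body $L$ with $0\in\inte L$ and for $0\le t\le 1$ is
$$\delta_L(t)=\inf\Bigl\{1-\Bigl\|\frac{x+y}{2}\Bigr\|_L:\ x,y\in L,\ \|x-y\|_L\ge t\Bigr\}.$$

\begin{thm}[Kobos \cite{kobos}]
\label{thm:kobos}
Let $L$ be smooth, with $0\in\inte L$ and $L\subset -nL$. Suppose that $d_G(K,L)\ge(1-\varepsilon)n$, where $0\le\varepsilon\le\frac{1}{80n^5}\,\delta_{L^\circ}\bigl(\frac1{80n^6}\bigr)$. Then
$$d(K,S_n)\le 1+40n^3r,\qquad r=\inf\Bigl\{t\ge0:\ t\,\delta_{L^\circ}\Bigl(\frac t{4n^3}\Bigr)\ge 4n^2\varepsilon\Bigr\}.$$
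\end{thm}

Better powers of $n$ are given in \cite{kobos} for symmetric bodies and for ellipsoids, but the estimate is never linear in $\varepsilon$. Its order is $\varepsilon^{1/3}$ for $B_2^n$, and for $B_p^n$ the exponent tends to zero as $p\to1$. Two problems were left open there: to find the optimal order, and to prove stability for strictly convex $L$. For the Euclidean ball the first one was recently solved by Brandenberg, Gonz\'alez Merino and Grundbacher \cite{bgg}. They showed that $d(K,B_2^n)\le\sqrt{n\,s(K)}$ (see also \cite{xf}), and deduced that if $d(K,B_2^n)\ge(1-\varepsilon)n$ with $0<n\varepsilon<\frac12$, then
\begin{equation}
\label{eq:bgg}
d(K,S_n)<1+2n\varepsilon+\frac{2(n\varepsilon)^2}{1-2n\varepsilon}.
\end{equation}
For other smooth bodies we are not aware of an improvement of Theorem \ref{thm:kobos}.

Our main result solves both problems. It needs no bound on $\varepsilon$, and the only information about $L$ that it uses is the number
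$$\delta(L)=\max\Bigl\{\delta_L\Bigl(\frac1{25}\Bigr),\ \delta_{L^\circ}\Bigl(\frac1{25}\Bigr)\Bigr\}.$$
By compactness, $\delta_L(t)>0$ exactly when $\partial L$ contains no segment $[x,y]$ with $\|x-y\|_L\ge t$. Since the polar of a smooth body is strictly convex, $\delta(L)>0$ for all smooth and all strictly convex bodies, whichever interior point is taken as the origin.

\begin{thm}
\label{thm:main}
Let $L\subset\R^n$ be a convex body with $0\in\inte L$ and $\delta(L)>0$. If a convex body $K\subset\R^n$ satisfies $d_G(K,L)\ge(1-\varepsilon)n$ for some $\varepsilon\ge0$, then
$$d(K,S_n)\le 1+Cn\varepsilon,$$
where one can take
\begin{enumerate}
\item $C=\delta(L)^{-8}$ in general,
\item $C=10^7\,\delta(L)^{-3}$ if $L=-L$.
\end{enumerate}
\end{thm}

For each symmetric $L$ the term $n\varepsilon$ is optimal in both variables. Indeed, by \cite[Theorem 1.1]{bgg}, for every $0\le\varepsilon\le\frac1n$ there is a convex body $K$ with $s(K)=(1-\varepsilon)n$ and $d(K,S_n)=1+n\varepsilon$. This body satisfies $d_G(K,L)\ge(1-\varepsilon)n$, so that $C$ cannot be smaller than $1$.

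As in \cite{boroczky,schneider,bgg}, we pass through the asymmetry constant. The core of the paper is the following sharpening of the inequality $d_G(K,L)\le n$.

\begin{thm}
\label{thm:asym}
Let $L\subset\R^n$ be a convex body with $0\in\inte L$, and let $a\ge1$ be the least number with $-L\subset aL$. Then for every convex body $K\subset\R^n$
$$d_G(K,L)\le n-\frac{\delta(L)^3}{720000\,a^5}\,\bigl(n-s(K)\bigr).$$
\end{thm}

Thus, for $L=-L$ with $\delta(L)>0$, the deficits $n-d(K,L)$ and $n-s(K)$ agree up to a factor depending only on $\delta(L)$. We record two consequences of Theorem \ref{thm:main}. The first shows that the order of stability for $B_p^n$ does not depend on $p$.

\begin{cor}
\label{cor:lp}
There is an absolute constant $C_0$ such that for all $1<p<\infty$ and all convex bodies $K\subset\R^n$
$$d(K,S_n)\le 1+C_0(q-1)^3\bigl(n-d(K,B_p^n)\bigr),\qquad q=\max\Bigl\{p,\frac p{p-1}\Bigr\}.$$
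\end{cor}

The second concerns the equality case. The class of bodies in Theorem \ref{thm:jn} contains no polytope and so has empty interior in the Hausdorff metric. Our hypothesis, on the other hand, survives small perturbations.

\begin{cor}
\label{cor:open}
If $\delta(L-z)>0$ for some $z\in\inte L$ and $d_G(K,L)=n$, then $K$ is a simplex. In particular, in each dimension the conjecture of Jim\'enez and Nasz\'odi holds for all $K$ and for all $L$ in an open and dense set of convex bodies.
\end{cor}

The arguments of \cite{glmp,jn,kobos} start from an affine image of $K$ of maximal volume in $L$. We maximize the volume over a smaller convex set of affine maps, consisting of controlled perturbations of maps that factor through a simplex of arbitrary dimension. That a maximizer of the determinant over a convex set of operators satisfies a trace inequality is the principle behind Lewis' lemma \cite{lewis}. From \cite{jn,kobos} we take the idea of using convexity or smoothness to identify nearby contact points or supporting functionals.

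Section \ref{sec:partitions} expresses containment of convex bodies in terms of traces. The restricted position is constructed and studied in Section \ref{sec:position}. Section \ref{sec:proofs} contains the proofs of the results stated above, and Section \ref{sec:remarks} describes what is left unresolved.

\section{Partitions of unity and the asymmetry constant}
\label{sec:partitions}

The quantities $d$, $d_G$ and $s$ are continuous in the Hausdorff metric, so it will be enough to consider polytopes $K$. The trace and the determinant of an affine map are those of its linear part. For an affine function $\lambda$ and $x\in\R^n$, let $\lambda\otimes x$ be the map $y\mapsto\lambda(y)x$. Its trace is $\langle x,\nabla\lambda\rangle=\lambda(x)-\lambda(0)$. Hence
\begin{equation}
\label{eq:trace}
\tr\sum_j\lambda_j\otimes x_j=\sum_j\lambda_j(x_j)-1\qquad\text{whenever }\sum_j\lambda_j\equiv1.
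\end{equation}

A \emph{facet function} of a polytope $K$ is a non-zero affine function that is non-negative on $K$ and vanishes on a facet. A \emph{partition} is a finite family of facet functions with sum identically $1$; a facet may be used several times. By Farkas' lemma, each non-zero affine function that is non-negative on $K$ is a sum of facet functions. So every finite family of such functions with sum $1$ can be refined to a partition.

For a convex body $M$, let $R(M,K)$ be the least $r>0$ such that a translate of $-rK$ contains $M$. In particular $R(K,K)=s(K)$. The next lemma is the standard dual description of this number (for $M=K$ compare \cite{by}).

\begin{lem}
\label{lem:dual}
If $K$ is a polytope, then $R(M,K)$ is the maximum of $\tr\sum_j\lambda_j\otimes x_j$ over all partitions $(\lambda_j)$ and all points $x_j\in M$. The maximum is attained with at most $n+1$ terms.
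\end{lem}

\begin{proof}
Choose one facet function $\ell_j$ for each facet and put $b_j=\max_{x\in M}\langle x,\nabla\ell_j\rangle$. For $r>0$, the inclusion $M\subset p-rK$ means that $r\ell_j(0)+\langle p,\nabla\ell_j\rangle\ge b_j$ for all $j$. By linear programming duality, the minimum of $r$ over all $(r,p)\in\R\times\R^n$ satisfying these inequalities equals
$$\max\Bigl\{\sum_jq_jb_j:\ q_j\ge0,\ \sum_jq_j\ell_j(0)=1,\ \sum_jq_j\nabla\ell_j=0\Bigr\}.$$
This number is positive, since $M$ has interior points. The $n+1$ equations say that $\sum_jq_j\ell_j\equiv1$, and a basic optimal solution has at most $n+1$ non-zero coordinates.
\end{proof}

Stability of the inequality $s(K)\le n$ was established in \cite{boroczky,guo,schneider}, and dimension-free estimates for $s(K)>n-1$ were obtained in \cite{by,bgg}. The following simple bound has a worse constant than the latter, but applies to every $K$.

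\begin{lem}
\label{lem:asym}
Every convex body $K\subset\R^n$ satisfies $d(K,S_n)\le1+12\,(n-s(K))$.
\end{lem}

\begin{proof}
Assume that $K$ is a polytope. By Lemma \ref{lem:dual} and (\ref{eq:trace}) there are affine functions $\lambda_0,\dots,\lambda_n$ (some possibly zero), non-negative on $K$ and with sum $1$, and points $z_0,\dots,z_n\in K$, such that the numbers $e_k=1-\lambda_k(z_k)\ge0$ add up to $n-s(K)$. Let $P=\{k:e_k\le\frac14\}$ and let $Q$ be the set of the other indices. Then $|Q|\le4\sum_{k\in Q}e_k$.

Write the matrix $U=(\lambda_k(z_l))_{k,l\in P}$ as $I-E$. The $l$-th column of $E$ has $\ell_1$-norm at most $2e_l\le\frac12$. Hence $U$ is invertible, $\|U^{-1}\|_{\ell_1\to\ell_1}\le2$, and the absolute values of the entries of $U^{-1}-I=U^{-1}E$ have sum at most $4\sum_{l\in P}e_l$. In particular the points $z_l$, $l\in P$, are affinely independent. Complete them by points $u_i\in K$, $i\in Q$, to the vertex set of a simplex $T$ of the largest possible volume. Let $\mu_0,\dots,\mu_n$ be the barycentric coordinates of $T$. By maximality, $|\mu_i|\le1$ on $K$ for $i\in Q$.

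Put $\lambda_P=(\lambda_k)_{k\in P}$ and $\mu_P=(\mu_k)_{k\in P}$. From $\lambda_P(y)=U\mu_P(y)+\sum_{i\in Q}\mu_i(y)\lambda_P(u_i)$ we get
$$\mu_P(y)=\lambda_P(y)+(U^{-1}-I)\lambda_P(y)-\sum_{i\in Q}\mu_i(y)\,U^{-1}\lambda_P(u_i).$$
On $K$ the vector $\lambda_P$ is non-negative and has $\ell_1$-norm at most $1$. The numbers $m_k=\max_K(-\mu_k)$ therefore satisfy
$$\sum_{k\in P}m_k+\sum_{k\in Q}m_k\le\Bigl(4\sum_{l\in P}e_l+2|Q|\Bigr)+|Q|\le12\,(n-s(K)).$$
Finally, $T\subset K\subset\{y:\mu_k(y)\ge-m_k\text{ for all }k\}$, and the last set is a translate of $(1+\sum_km_k)T$.
\end{proof}

\section{A restricted position of maximal volume}
\label{sec:position}

In this section $K$ is a polytope with vertex set $V$, the body $L$ and the number $a$ are as in Theorem \ref{thm:asym}, and $0<\tau<\delta(L)$. We use the notation
$$\sigma(x,f)=1-\langle x,f\rangle,\qquad |x|=\max_{f\in L^\circ}|\langle x,f\rangle|=\max\{\|x\|_L,\|-x\|_L\}.$$
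Thus $|\cdot|$ is a norm, and for $x\in L$, $f\in L^\circ$ we have $|x|\le a$ and $0\le\sigma(x,f)\le2a$. The number $\delta(L)$ enters the argument only through the following lemma.

\begin{lem}
\label{lem:chain}
We have $\delta(L)\le\frac1{50a}$. Moreover, if $x_1,x_2,x_3\in L$ and $f_1,f_2,f_3\in L^\circ$ are such that each of the numbers
$$\sigma(x_1,f_1),\quad\sigma(x_2,f_1),\quad\sigma(x_2,f_2),\quad\sigma(x_3,f_2),\quad\sigma(x_3,f_3)$$
is at most $\tau$, then $\sigma(x_1,f_3)\le\frac1{10}$.
\end{lem}

\begin{proof}
Take $x$ with $\|x\|_L=1$ and $\|-x\|_L=a$, and let $y=(1-\frac1{25a})x$. Then $\|y-x\|_L=\frac1{25}$, which gives $\delta_L(\frac1{25})\le\frac1{50a}$. The same holds for $L^\circ$, as it has the same constant $a$. In particular $\tau<\frac1{50}$.

Suppose that $\tau<\delta_L(\frac1{25})$. The midpoints of $[x_1,x_2]$ and $[x_2,x_3]$ have gauge at least $1-\tau$, so $\|x_2-x_1\|_L$ and $\|x_3-x_2\|_L$ are less than $\frac1{25}$. Hence
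$$\sigma(x_1,f_3)=\sigma(x_3,f_3)+\langle x_3-x_1,f_3\rangle\le\tau+\tfrac2{25}\le\tfrac1{10}.$$
If $\tau<\delta_{L^\circ}(\frac1{25})$, then in the same way $\|f_1-f_3\|_{L^\circ}\le\frac2{25}$, and we use the identity $\sigma(x_1,f_3)=\sigma(x_1,f_1)+\langle x_1,f_1-f_3\rangle$.
\end{proof}

A \emph{system} is a family $\Sigma=(\lambda_j,x_j)_j$, where $(\lambda_j)$ is a partition and $x_j\in L$. We associate with it an affine map $N_\Sigma$ and a function $G_\Sigma:V\to[0,1]$, given by
$$N_\Sigma=\sum_j\lambda_j\otimes x_j,\qquad G_\Sigma(y)=\min_{f\in L^\circ}\ \sum_j\lambda_j(y)\min\Bigl\{\frac{\sigma(x_j,f)}{\tau},1\Bigr\}.$$
The function $G_\Sigma$ bounds the depth of $N_\Sigma y$ in $L$ from below:
\begin{equation}
\label{eq:depth}
\sigma(N_\Sigma y,f)\ge\tau G_\Sigma(y)\qquad(y\in V,\ f\in L^\circ).
\end{equation}
For two systems and $0<h<1$, the system $(1-h)\Sigma+h\Sigma'$ is formed by multiplying their functions by $1-h$ and $h$, respectively, and listing all the pairs together. With respect to this operation $N_\Sigma$ is affine and $G_\Sigma$ is concave.

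Call a function $g:V\to[0,1]$ \emph{admissible} if
\begin{equation}
\label{eq:adm}
\sum_j\lambda_j(y_j)\bigl(1+g(y_j)\bigr)\le n+1
\end{equation}
for every partition $(\lambda_j)$ and every choice of vertices $y_j\in V$. The zero function is admissible, by Lemma \ref{lem:dual} and the inequality $s(K)\le n$. Admissible functions form a compact convex set, and a non-negative minorant of an admissible function is admissible.

Set
$$\kappa=\frac{\tau}{2400a^2}.$$
A triple $(\Sigma,B,g)$, consisting of a system, an affine map $B:\R^n\to\R^n$ and an admissible function, will be called \emph{feasible} if
\begin{equation}
\label{eq:feas}
|By|\le\tau\min\{G_\Sigma(y),\ \kappa g(y)\}\qquad\text{for all }y\in V.
\end{equation}
Let $\cC$ be the set of maps $N_\Sigma+B$ arising from feasible triples.

\begin{lem}
\label{lem:class}
The set $\cC$ is convex and compact. It contains every map $N_\Sigma$, among them an invertible one, and each of its elements maps $K$ into $L$.
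\end{lem}

\begin{proof}
Convex combinations of feasible triples are feasible, and so is every triple $(\Sigma,0,0)$. The barycentric coordinates of a simplex containing $K$, paired with affinely independent points of $L$ and refined to a partition, give an invertible $N_\Sigma$. By (\ref{eq:depth}) and (\ref{eq:feas}), $\sigma(N_\Sigma y+By,f)\ge0$ for all $y\in V$ and $f\in L^\circ$. Thus $N_\Sigma+B$ maps $K$ into $L$.

To prove compactness, note that two pairs $(q\ell,x)$ and $(q'\ell,x')$ belonging to the same facet can be merged into $\bigl((q+q')\ell,\frac{qx+q'x'}{q+q'}\bigr)$. This preserves $N_\Sigma$ and does not decrease $G_\Sigma$, because $\min\{\sigma(x,f)/\tau,1\}$ is concave in $x$. Hence it is enough to use one pair $(q_j\ell_j,x_j)$ for each facet, with $\ell_j$ fixed and $q_j\ge0$ (pairs with a zero function are always omitted). The parameters $q_j,x_j,B,g$ of feasible triples then form a closed and bounded set.
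\end{proof}

Choose $A_0\in\cC$ with the largest value of $|\det A_0|$ and replace $K$ by $A_0K$. All our definitions are affinely invariant with respect to $K$, so the new set $\cC$ is the old one composed with $A_0^{-1}$. From now on we assume that $K$ is in this position. Then the identity $I$ belongs to $\cC$, we have $K\subset L$, and
\begin{equation}
\label{eq:max}
|\det A|\le1\quad\text{and}\quad\tr A\le n\qquad\text{for all }A\in\cC.
\end{equation}
The second inequality follows by differentiating $\det((1-h)I+hA)$ at $h=0$. In view of Lemma \ref{lem:dual} we obtain
\begin{equation}
\label{eq:R}
d_G(K,L)\le R(L,K)\le n.
\end{equation}

Fix a feasible triple $(\Sigma,B_0,g_0)$, with $\Sigma=(\lambda_j,x_j)_j$, such that
$$I=N_\Sigma+B_0.$$
Write $G=G_\Sigma$ and $\nabla\lambda_j=w_jf_j$, where $w_j>0$ and $f_j\in\partial L^\circ$.

\begin{lem}
\label{lem:basic}
For each $j$ we have $\sigma(x_j,f_j)\le\tau$. Moreover, the function $g_1=\frac{\tau}{3a}G$ is admissible.
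\end{lem}

\begin{proof}
Take $x\in L$ with $\langle x,f_j\rangle=1$ and replace $x_j$ by $(1-\tau)x$. Since $\sigma((1-\tau)x,f)\ge\tau$ for all $f\in L^\circ$, the function $G$ does not decrease and the triple stays feasible. The trace changes by $w_j(\sigma(x_j,f_j)-\tau)$, so the first claim follows from (\ref{eq:max}).

For the second claim, let $\varphi(y)=1-\|y\|_L\in[0,1]$ for $y\in V$. We first check that $\frac{\varphi}{2a}$ is admissible. Let $(\mu_i)$ be a partition and $y_i\in V$. Write $\nabla\mu_i=v_if_i'$ with $v_i>0$, $f_i'\in\partial L^\circ$, and take $x_i'\in L$ with $\langle x_i',f_i'\rangle=1$. As $\mu_i$ vanishes at a point of $K\subset L$, we have $\mu_i(y_i)\le2av_i$. Therefore
$$\mu_i(x_i')=\mu_i(y_i)+v_i\,\sigma(y_i,f_i')\ge\mu_i(y_i)+v_i\varphi(y_i)\ge\mu_i(y_i)\Bigl(1+\frac{\varphi(y_i)}{2a}\Bigr).$$
By (\ref{eq:trace}) and (\ref{eq:max}) the left-hand sides add up to at most $n+1$, as required.

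Now let $y\in V$ and choose $f\in L^\circ$ with $\sigma(y,f)=\varphi(y)$. By (\ref{eq:depth}) and (\ref{eq:feas}),
$$\tau G(y)\le\sigma(y-B_0y,f)\le\varphi(y)+\tau\kappa g_0(y).$$
Thus $g_1\le\frac23\cdot\frac{\varphi}{2a}+\frac13g_0$, and $g_1$ is admissible.
\end{proof}

We shall twice use the following modification of $\Sigma$. For $0\le\theta\le1$, to \emph{move a fraction $\theta$ of the $j$-th pair to the origin} means to replace $(\lambda_j,x_j)$ by the two pairs $((1-\theta)\lambda_j,x_j)$ and $(\theta\lambda_j,0)$. This subtracts $\theta\lambda_j\otimes x_j$ from $N_\Sigma$. It does not decrease $G$, because $\sigma(0,f)=1\ge\tau$.

For each $y\in V$ fix a point $h_y\in L^\circ$ at which the minimum defining $G(y)$ is attained, and put $J(y)=\{j:\sigma(x_j,h_y)\le\tau\}$. Then
\begin{equation}
\label{eq:outside}
\sum_{j\notin J(y)}\lambda_j(y)\le G(y).
\end{equation}
The next lemma is the key step. It shows that two vertices with small $G$ have almost the same coefficients $\lambda_j$ as soon as their index sets meet.

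\begin{lem}
\label{lem:key}
Let $y,z\in V$ satisfy $J(y)\cap J(z)\ne\emptyset$, and let $J=J(y)\cup J(z)$. Then
$$\sum_{j\in J}w_j\le3\qquad\text{and}\qquad\sum_j|\lambda_j(y)-\lambda_j(z)|\le10a\,\bigl(G(y)+G(z)\bigr).$$
\end{lem}

\begin{proof}
Fix $l\in J(y)\cap J(z)$. Given $i,j\in J$, pick $y',y''\in\{y,z\}$ with $i\in J(y')$ and $j\in J(y'')$. By Lemma \ref{lem:basic} we may apply Lemma \ref{lem:chain} to the points $x_i,x_l,x_j$ and the functionals $h_{y'},h_{y''},f_j$. Hence
\begin{equation}
\label{eq:small}
0\le\sigma(x_i,f_j)\le\tfrac1{10}\qquad(i,j\in J).
\end{equation}

Suppose that $W=\sum_{j\in J}w_j>3$. Moving a fraction $3/W$ of each pair with $j\in J$ to the origin, we see that
$$A=I-\frac3W\sum_{j\in J}\lambda_j\otimes x_j\in\cC.$$
Let $e\in\R^J$ be the Euclidean unit vector with coordinates $e_j=\sqrt{w_j/W}$, and let $E$ be the $J\times J$ matrix with entries $e_ie_j\,\sigma(x_i,f_j)$. The identity $\det(I-XY)=\det(I-YX)$ gives
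$$\det A=\det\bigl(I-3ee^T+3E\bigr)=-2\det(I+H),\qquad H=3\bigl(I-\tfrac32ee^T\bigr)E.$$
Here we used that $I-3ee^T$ has determinant $-2$ and inverse $I-\frac32ee^T$. This inverse is a Euclidean contraction, so by (\ref{eq:small}) the Hilbert--Schmidt norm and the trace of $H$ satisfy
$$\|H\|_{HS}\le\tfrac3{10},\qquad\tr H=3\tr E-\tfrac92\,e^TEe\ge-\tfrac9{20}.$$
By Schur's inequality the eigenvalues $\zeta_i$ of $H$ obey $\sum|\zeta_i|^2\le\frac9{100}$. Since $\log|1+\zeta|\ge\operatorname{Re}\zeta-|\zeta|^2$ for $|\zeta|\le\frac12$, we conclude that
$$|\det A|\ge2\exp\bigl(-\tfrac9{20}-\tfrac9{100}\bigr)>1.$$
This contradicts (\ref{eq:max}), and so $W\le3$.

For the second estimate put $c_j=\lambda_j(y)-\lambda_j(z)$ and $\gamma=G(y)+G(z)$. Then $\sum_jc_j=0$, and $\sum_{j\notin J}|c_j|\le\gamma$ by (\ref{eq:outside}). Moreover,
\begin{equation}
\label{eq:diff}
y-z=\sum_ic_ix_i+(B_0y-B_0z),\qquad|B_0y-B_0z|\le\tau\gamma.
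\end{equation}
It follows that
$$c_j=w_j\langle y-z,f_j\rangle=w_j\Bigl(-\sum_ic_i\,\sigma(x_i,f_j)+\langle B_0y-B_0z,f_j\rangle\Bigr).$$
Let $D=\sum_{j\in J}|c_j|$. Summing over $j\in J$ and using (\ref{eq:small}) and $W\le3$, we get
$$D\le3\Bigl(\frac D{10}+2a\gamma+\tau\gamma\Bigr).$$
As $\tau\le\frac a{10}$, this yields $D\le9a\gamma$, and hence $\sum_j|c_j|\le10a\gamma$.
\end{proof}

We can now group the indices. List the vertices $y$ with $J(y)\ne\emptyset$ so that $G(y)$ is non-decreasing. Go through the list and select a vertex whenever its set $J(y)$ is disjoint from the sets of all the vertices selected earlier. Let $z_1,\dots,z_m$ be the selected vertices (possibly $m=0$), and let $J_k=J(z_k)$. By construction, to each $y\in V$ with $J(y)\ne\emptyset$ we can assign $k(y)\in\{1,\dots,m\}$ so that
\begin{equation}
\label{eq:greedy}
J(y)\cap J_{k(y)}\ne\emptyset\qquad\text{and}\qquad G(z_{k(y)})\le G(y).
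\end{equation}
Let $J_0$ be the set of indices outside $J_1\cup\dots\cup J_m$, and let $z_0$ be any vertex. Define
$$\Lambda_k=\sum_{j\in J_k}\lambda_j,\qquad\Phi=\sum_{k=0}^m\Lambda_k\otimes z_k,\qquad\Delta=n-\tr\Phi.$$
By (\ref{eq:trace}) and Lemma \ref{lem:dual} with $M=K$,
\begin{equation}
\label{eq:Delta}
\Delta=n+1-\sum_{k=0}^m\Lambda_k(z_k)\ge n-s(K).
\end{equation}

\begin{lem}
\label{lem:self}
Every $y\in V$ satisfies $|y-\Phi y|\le50a^2G(y)$. If $J(y)\ne\emptyset$, then also $\Lambda_{k(y)}(y)\ge1-11a\,G(y)$.
\end{lem}

\begin{proof}
If $J(y)=\emptyset$, then $G(y)=1$, while $|y-\Phi y|\le2a$ because both points lie in $L$. Otherwise let $k=k(y)$. By Lemma \ref{lem:key} and (\ref{eq:greedy}),
$$\sum_j|\lambda_j(y)-\lambda_j(z_k)|\le20a\,G(y).$$
The differences add up to zero, so $|\Lambda_k(y)-\Lambda_k(z_k)|\le10a\,G(y)$. Also $\Lambda_k(z_k)\ge1-G(z_k)\ge1-G(y)$ by (\ref{eq:outside}), and the second claim follows. From (\ref{eq:diff}) we get $|y-z_k|\le(20a^2+2\tau)G(y)$. Finally,
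$$|z_k-\Phi y|\le2a\,(1-\Lambda_k(y))\le22a^2G(y),$$
and the triangle inequality gives the first claim.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

The map $I-\Phi$ has trace $\Delta$, and by Lemma \ref{lem:self} it is small at the vertices where $G$ is small. We are going to add a multiple of it to $B_0$ and then restore feasibility, at the cost of at most half of the trace gained.

\medskip
\emph{Proof of Theorem \ref{thm:asym}.}
For $\delta(L)=0$ this is the inequality of \cite{glmp}. Let $0<\tau<\delta(L)$. By continuity we may assume that $K$ is a polytope. We place it in the position of Section \ref{sec:position} and keep the notation introduced there. Put
$$\beta=\frac{\tau\kappa}{3a},\qquad t=\frac{\tau\beta}{50a^2}=48\beta\kappa,\qquad B_1=t\,(I-\Phi).$$
Then $\tr B_1=t\Delta$ and, by Lemma \ref{lem:self},
\begin{equation}
\label{eq:B1}
|B_1y|\le\tau\beta\,G(y)=\tau\kappa\,g_1(y)\qquad(y\in V).
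\end{equation}

Call a vertex $y$ \emph{tight} if $G(y)<2\kappa g_0(y)$. For such a vertex $G(y)<2\kappa<1$, so $J(y)\ne\emptyset$ and $k(y)$ is defined. Let $0\le k\le m$. If there are tight vertices with $k(y)=k$, let $y_k$ be one of them with the largest value of $g_0$, and put $\rho_k=g_0(y_k)$. Otherwise, and in particular for $k=0$, put $y_k=z_k$ and $\rho_k=0$. We claim that
\begin{equation}
\label{eq:rho}
\sum_{k=0}^m\rho_k\le2\Delta.
\end{equation}
Indeed, in the first case Lemma \ref{lem:self} gives $\Lambda_k(y_k)\ge1-22a\kappa\rho_k\ge1-\frac{\rho_k}4$. As $\rho_k\le1$, we have $(1-\frac{\rho_k}4)(1+\rho_k)\ge1+\frac{\rho_k}2$, and thus
$$\Lambda_k(y_k)\bigl(1+g_0(y_k)\bigr)\ge\Lambda_k(z_k)+\frac{\rho_k}2.$$
In the second case this inequality is trivial. Apply (\ref{eq:adm}) to $g_0$ and the partition $(\lambda_j)$, choosing the vertex $y_k$ for all $j\in J_k$. It shows that the left-hand sides add up to at most $n+1$, so (\ref{eq:rho}) follows from (\ref{eq:Delta}).

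Let $\theta_k=4\beta\kappa\rho_k\in[0,1]$. Form a system $\Sigma'$ from $\Sigma$ by moving a fraction $\theta_k$ of the $j$-th pair to the origin, for all $1\le k\le m$ and $j\in J_k$. Lemma \ref{lem:key} with $y=z=z_k$ gives $\sum_{j\in J_k}w_j\le3$ for these $k$. Hence, by (\ref{eq:rho}),
\begin{equation}
\label{eq:cost}
\tr N_\Sigma-\tr N_{\Sigma'}=\sum_{k=1}^m\theta_k\sum_{j\in J_k}w_j\langle x_j,f_j\rangle\le3\sum_{k=1}^m\theta_k\le24\beta\kappa\Delta=\frac{t\Delta}2.
\end{equation}

Next we show that
\begin{equation}
\label{eq:room}
|B_0y|+|B_1y|\le\tau\,G_{\Sigma'}(y)\qquad(y\in V).
\end{equation}
If $y$ is not tight, then $|B_0y|\le\tau\kappa g_0(y)\le\frac\tau2G(y)$. In this case (\ref{eq:room}) follows from (\ref{eq:B1}), since $\beta\le\frac12$ and $G_{\Sigma'}\ge G$.

Let $y$ be tight and let $k=k(y)$. Fix $f\in L^\circ$ and write $b_j=\min\{\sigma(x_j,f)/\tau,1\}$ and $b=\sum_j\lambda_j(y)b_j$, so that $b\ge G(y)$. The sum corresponding to $f$ in the definition of $G_{\Sigma'}(y)$ is at least
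$$b+\theta_k\sum_{j\in J_k}\lambda_j(y)(1-b_j)\ge(1-\theta_k)b+\theta_k\Lambda_k(y)\ge G(y)+\theta_k\bigl(\Lambda_k(y)-G(y)\bigr).$$
By Lemma \ref{lem:self}, $\Lambda_k(y)-G(y)\ge1-12a\,G(y)\ge1-24a\kappa\ge\frac12$. By the choice of $\rho_k$ and by tightness, $\frac{\theta_k}2\ge2\beta\kappa g_0(y)\ge\beta G(y)$. Hence $G_{\Sigma'}(y)\ge(1+\beta)G(y)$. Together with $|B_0y|\le\tau G(y)$ and (\ref{eq:B1}), this proves (\ref{eq:room}).

By Lemma \ref{lem:dual} there is a system $\Sigma^*$ with $\tr N_{\Sigma^*}=R(L,K)$. Consider the triple
$$\Bigl(\frac12\Sigma'+\frac12\Sigma^*,\ \frac{B_0+B_1}2,\ \frac{g_0+g_1}2\Bigr).$$
Its third entry is admissible by Lemma \ref{lem:basic}. The first bound in (\ref{eq:feas}) holds by (\ref{eq:room}), because $G_{\frac12\Sigma'+\frac12\Sigma^*}\ge\frac12G_{\Sigma'}$. The second holds by (\ref{eq:B1}) and the feasibility of $(\Sigma,B_0,g_0)$. So the triple is feasible, and (\ref{eq:max}) and (\ref{eq:cost}) give
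$$2n\ge\tr N_{\Sigma'}+\tr B_0+\tr B_1+\tr N_{\Sigma^*}\ge n-\frac{t\Delta}2+t\Delta+R(L,K).$$
Combining this with (\ref{eq:R}) and (\ref{eq:Delta}), we arrive at
$$d_G(K,L)\le n-\frac t2\,\Delta\le n-\frac{\tau^3}{720000\,a^5}\,\bigl(n-s(K)\bigr).$$
It remains to let $\tau\to\delta(L)$.
\qed

\medskip
\emph{Proof of Theorem \ref{thm:main}.}
By Lemma \ref{lem:asym} and Theorem \ref{thm:asym},
$$d(K,S_n)\le1+12\,(n-s(K))\le1+10^7a^5\,\delta(L)^{-3}\,n\varepsilon.$$
If $L=-L$, then $a=1$ and we obtain (2). In general $a\le\frac1{50\delta(L)}$ by Lemma \ref{lem:chain}, and (1) follows because $50^5>10^7$.
\qed

\medskip
\emph{Proof of Corollary \ref{cor:lp}.}
One of the bodies $B_p^n$ and $(B_p^n)^\circ$ equals $B_r^n$ with $r=\frac q{q-1}\in(1,2]$. It is known that $\delta_{B_r^n}(t)\ge\frac{r-1}8t^2$ for such $r$ (see \cite{meir}). Hence $\delta(B_p^n)\ge\frac1{5000(q-1)}$, and part (2) of Theorem \ref{thm:main} applies.
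\qed

\medskip
\emph{Proof of Corollary \ref{cor:open}.}
The first statement is Theorem \ref{thm:main} with $\varepsilon=0$. For the second, consider the set of bodies $L$ such that $\delta_{L-z}(\frac1{25})>0$ for some $z\in\inte L$. It is dense, as it contains all strictly convex bodies. Suppose that one of its elements $L$, say with $z=0$, is a limit of bodies $L_i$ outside the set. For large $i$ we have $0\in\inte L_i$, and $\partial L_i$ contains a segment $[x_i,y_i]$ with $\|x_i-y_i\|_{L_i}\ge\frac1{25}$. A subsequence of these segments converges to a segment $[x,y]\subset\partial L$ with $\|x-y\|_L\ge\frac1{25}$, which is impossible. The set is therefore open.
\qed

\section{Concluding remarks}
\label{sec:remarks}

We have not optimized the scale $\frac1{25}$ or the other numerical constants. For the Euclidean ball and small $n\varepsilon$, the estimate (\ref{eq:bgg}) has the same order as Theorem \ref{thm:main} and a far better constant.

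Our results do not settle the conjecture of Jim\'enez and Nasz\'odi in full. They give no information when both $L$ and $L^\circ$ have long boundary segments, as happens for the cube. Since $d_G$ is symmetric, Corollary \ref{cor:open} does show that in a counterexample $(K,L)$ each of the four bodies $K$, $K^\circ$, $L$, $L^\circ$ must have a boundary segment of length at least $\frac1{25}$ in its own gauge, for every choice of the origins. It is natural to ask whether, for symmetric $L$, the constant $C$ in Theorem \ref{thm:main} can be taken absolute, with no assumption on $\delta(L)$. The obstacle in our argument is inequality (\ref{eq:small}), on which both parts of Lemma \ref{lem:key} rest.

\end{document}
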